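\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\1{{\bf 1}}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sL{{\cal L}}
\def\sE{{\cal E}}
\def\bR{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\cv{\circledast}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Dirichlet Heat Kernel Estimates for Diffusions\\ with General Jumps in Non-smooth Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided Dirichlet heat kernel estimates for L\'evy-type operators with a uniformly elliptic diffusion part. The jump kernel may be singular, non-symmetric and state dependent. It needs no lower bound and no scaling property. The operators covered include the generator of every L\'evy process with non-degenerate Gaussian component, and the generators of elliptic equations with H\"older coefficients driven by a Brownian motion and an arbitrary L\'evy process. The open sets include bounded Lipschitz open sets and inner uniform domains satisfying the capacity density condition.

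Short jumps change the diffusion matrix scale by scale, and the resulting diffusion determines the boundary factors. The other jumps generate a positive series which, with different constants, bounds the heat kernel from above and from below. In $C^{1,1}$ and other sufficiently wide sets we deduce survival estimates for all these operators, and closed formulas and large time estimates under further assumptions on the jumps. In a planar wedge, jumps along the axis preserve the Brownian decay at the vertex if and only if $\int_{|z|<1}z^2\log(1/|z|)\,\nu(dz)<\infty$.
\end{abstract}

\bigskip
\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J35, 47G20, 60J76; Secondary 35K08

\bigskip\noindent
{\bf Keywords and Phrases}: diffusion with jumps, L\'evy-type operator, Dirichlet heat kernel, singular jump kernel, survival probability, inner uniform domain, L\'evy system

\section{Introduction}

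A Markov process on $\bR^d$ can move both continuously and by jumps. When the domain of its generator contains the test functions, the generator typically has the form
\begin{equation}\label{e:L}
\sL f(x)=A(x):\nabla^2f(x)+b(x)\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-z\cdot\nabla f(x)\1_{\{|z|\le1\}}\big)N(x,dz),
\end{equation}
where $A:\nabla^2=\sum a_{ij}\partial_i\partial_j$. The transition density $p_D(t,x,y)$ of the process killed on leaving an open set $D$ is the Dirichlet heat kernel of $\sL$. This paper asks how $p_D$ is determined by $A$, $N$ and $D$.

For diffusions the answer is well developed. The bounds of Aronson \cite{Ar} in $\bR^d$ were followed by those of Davies \cite{Da}, Zhang \cite{Zh} and Cho \cite{Ch} in smooth domains. Varopoulos \cite{Va} showed that in Lipschitz domains the boundary factors are survival probabilities. Gyrya and Saloff-Coste \cite{GS} and Lierl and Saloff-Coste \cite{LS} treated inner uniform domains. For the fractional Laplacian, the corresponding results are in \cite{CKS10} for $C^{1,1}$ open sets and in \cite{BGR} for non-smooth sets.

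The first sharp Dirichlet estimates for a process with both components are due to Chen, Kim and Song \cite{CKS11}. They studied $\Delta+a^\alpha\Delta^{\alpha/2}$ in $C^{1,1}$ open sets and proposed it as a test case for general processes of this kind. Their result has been extended to classes of subordinate Brownian motions \cite{CKS16,BK} and of subordinate diffusions \cite{W1}. Wang \cite{W2} treated Lipschitz open sets for Brownian motion plus isotropic jumps with a weakly scaling density. That work shows that the factorization of Varopoulos fails exactly when the scale invariant boundary Harnack principle does, which happens in narrow cones \cite{CW}. In all these papers the process is symmetric, and its jump kernel has a density comparable to a regular radial function. In $\bR^d$, variable coefficients were treated in \cite{CK,CHXZ}, again under bounds of stable type on a jump density.

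Three obstacles arise for a general kernel $N$. First, Harnack inequalities may fail and $p_D$ may be unbounded. Second, the best route from $x$ to $y$ may use any number of jumps, and whether that route stays in $D$ depends on the global shape of $D$. Third, the short jumps need not be a negligible perturbation of the diffusion, even for a L\'evy process. Our main theorem accounts for all three.

We now fix the setting. Let $d\ge1$ and let $A,b,N$ be Borel measurable, with $A$ symmetric. Put
$$
n(r):=\sup_xN(x,\{|z|>r\}),\qquad A_r(x):=A(x)+\frac12\int_{|z|\le r}zz^T\,N(x,dz).
$$
We assume:
\begin{description}
\item{\bf (A1)} $\Lambda^{-1}I\le A\le\Lambda I$ and $|b|\le\Lambda$ for some $\Lambda\ge1$.
\item{\bf (A2)} $\int_0^1r\,n(r)\,dr<\infty$.
\item{\bf (A3)} $\sum_{k\ge0}\ \sup_{|x-y|\le2^{-k}}|A_{2^{-k}}(x)-A_{2^{-k}}(y)|<\infty$.
\end{description}
Condition (A2) is the integrability condition for a L\'evy measure, made uniform in $x$. Condition (A3) is a Dini condition. It cannot be dropped even when $N=0$; see \cite{Ba}. Given (A1), the other two conditions hold in each of the following cases.
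\begin{description}
\item{(a)} The coefficients are constant, so that $N$ is an arbitrary L\'evy measure.
\item{(b)} $A$ is H\"older continuous, and $N(x,\cdot)$ is the image of an arbitrary L\'evy measure under a bounded H\"older continuous matrix $B(x)$. To check (A3), replace the cut-off in $A_r$ by a smooth one. This costs $O(r^2n(r/2))$, and the smoothed integral varies by $O(|B(x)-B(y)|+r^2)$.
\item{(c)} $A$ is Dini continuous, and $N$ is any measurable kernel with $n(1)<\infty$ and
$\int_0^1\sup_x\int_{|z|\le r}|z|^2N(x,dz)\,\frac{dr}r<\infty$.
\end{description}

Let $X$ be any c\`adl\`ag strong Markov process that solves the martingale problem for $(\sL,C^2_b)$; see \cite{St,LM} for the existence theory. It is quasi-left continuous and has L\'evy system $(N,dt)$. Let $D$ be open and let $\tau$ be the exit time of $X$ from $D$. Put $\delta(x):=1\wedge{\rm dist}(x,D^c)$. The path distance in $D$ is denoted by $d_D$. It is infinite between different components.

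At distance $\delta$ from the boundary, the jumps shorter than $\delta$ act like extra diffusion. We therefore call a smooth symmetric matrix function $\wt A\ge\Lambda^{-1}I$ on $D$ a {\it reference matrix} if
\begin{equation}\label{e:ref}
\sum_{k\ge0}\ \sup_{2^{-k-1}<\delta(x)\le2^{-k}}\Big(|\wt A(x)-A_{\delta(x)}(x)|+\sum_{j=1}^3\delta(x)^j|\nabla^j\wt A(x)|\Big)<\infty .
\end{equation}
By (A2) and (A3) one always exists. Take $\wt A=\sum_Q\psi_QA_{\delta(x_Q)}(x_Q)$, where $(\psi_Q)$ is a Whitney partition of unity whose cubes have centers $x_Q$ and sides comparable to $\delta(x_Q)$. In case (c) with constant $A$ we may take $\wt A=A$.

Fix a reference matrix. Let $Y$ be the symmetric diffusion with generator ${\rm div}(\wt A\nabla)$, killed on leaving $D$, and let $g(t,x,y)$ be its transition density. For $\kappa>0$ set
$$
S(t,x):=\int_Dg(t,x,y)\,dy,\qquad g_\kappa(t,x,y):=S(t,x)S(t,y)\,t^{-d/2}e^{-\kappa\,d_D(x,y)^2/t}.
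$$
These functions are taken to be zero outside $D$. Our assumptions on $D$ concern only the diffusion $Y$. There are $\kappa_0\ge1$ and $\beta>0$, and for each $T>0$ a constant $c$, such that for $t\le T$ and $x,y\in D$:
\begin{description}
\item{\bf (D1)} $c^{-1}g_{\kappa_0}(t,x,y)\le g(t,x,y)\le c\,g_{1/\kappa_0}(t,x,y)$;
\item{\bf (D2)} $S(t,x)\le c\,(\delta(x)/\sqrt t)^\beta$.
\end{description}

Both hold, for every reference matrix, if $D=\bR^d$ or if $D$ has finitely many components, each inner uniform and satisfying the capacity density condition. Indeed, \cite{GS} (unbounded case) and \cite{LS} (bounded case) prove the bounds (D1) for uniformly elliptic symmetric operators in divergence form, with $S(t,x)$ replaced by $h(x)/h(x_{\sqrt t})$. Here $h$ is the harmonic profile or the ground state, and $x_r$ is a point within distance $r$ of $x$ at depth comparable to $r$. Integration in $y$ shows that this ratio is comparable to $S(t,x)$. The semigroup property extends the bounds from $t\le1$ to $t\le T$ with a fixed $\kappa_0$. Condition (D2) follows from the boundary H\"older estimate; see \cite[Chapter 6]{HKM}. This covers bounded Lipschitz open sets, domains above Lipschitz graphs, NTA domains and slit polygons. For $\wt A=I$, the conditions also hold in all the $C^{1,1}$ open sets considered in \cite{CKS11}; see \cite{Ch,Zh}.

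We say that $D$ is {\it wide} if there are $\sigma_0\in(0,1]$ and $\gamma\in(0,1)$, and for each $T$ a constant $c$, such that for $x,y\in D$
\begin{equation}\label{e:wide}
d_D(x,y)\le c|x-y|\ \hbox{ if }|x-y|\le\sigma_0,\qquad S(u,x)\le c(t/u)^\gamma S(t,x)\ \hbox{ if }u\le t\le T.
\end{equation}
By Lemma \ref{l:c11}, a $C^{1,1}$ open set satisfying (D1)--(D2) is wide, and there $S(t,x)$ is comparable to $1\wedge(\delta(x)/\sqrt t)$.

Let $\sigma(x):=\delta(x)/4$. If $D$ is wide, we also allow the choice $\sigma\equiv\sigma_0$. Define
\begin{equation}\label{e:k}
r_D(s,w,y):=\sigma(w)\wedge\sqrt s\wedge\frac{s}{d_D(w,y)},\qquad
k_\kappa(s,w,y):=\int_{|z|>r_D(s,w,y)}g_\kappa(s,w+z,y)\,N(w,dz).
\end{equation}
When $\sigma=\delta/4$, the number $r_D(s,w,y)$ is the length on which $g_\kappa(s,\cdot,y)$ is roughly constant near $w$. Write $(f_1\cv f_2)(t,x,y):=\int_0^t\int_Df_1(t-s,x,w)f_2(s,w,y)\,dw\,ds$ and put
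$$
H_\kappa:=\sum_{n\ge0}\kappa^{-n-1}\,g_\kappa\cv k_\kappa^{\cv n}.
$$

\begin{thm}\label{t:main}
Assume {\rm (A1)--(A3)} and {\rm (D1)--(D2)}. Then $X$ killed on leaving $D$ has a transition density $p_D$. For every $T>0$ there is $C_1\ge1$ such that
$$
H_{C_1}(t,x,y)\ \le\ p_D(t,x,y)\ \le\ H_{1/C_1}(t,x,y)\qquad\hbox{on }(0,T]\times D\times D .
$$
Moreover, $\sup_x\int_0^T\int_DH_\kappa(t,x,y)\,dy\,dt<\infty$ for every $\kappa>0$.
\end{thm}

\begin{remark}\rm
\begin{description}
\item{(i)} The constant $C_1$ depends only on $d$, $\Lambda$, $T$, the constants in the assumptions on $D$, and a summable majorant of the sequence $(\omega_k)$ defined at the start of Section \ref{s:pre}. In particular, the estimates remain uniform as the jumps are switched off.
\item{(ii)} The two bounds have the same form, and all their terms are non-negative. They differ in the Gaussian exponent and by one constant factor for each jump. The drift and the jumps that leave $D$ enter only through $\wt A$ and the constants.
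\item{(iii)} No bounded expression can replace the series in this generality. If $d\ge2$ and $X$ is a Brownian motion reset to $x_0\in D$ at rate one, then the term $n=1$ is unbounded near $y=x_0$.
\end{description}
\end{remark}

In wide sets the series can be estimated further.

\begin{thm}\label{t:wide}
Suppose in addition that $D$ is wide, and let $T>0$.
\begin{description}
\item{\rm (i)} $\P_x(\tau>t)\asymp S(t,x)$ on $(0,T]\times D$. If $D$ is $C^{1,1}$, both sides are comparable to $1\wedge(\delta(x)/\sqrt t)$.
\item{\rm (ii)} Suppose that $N(x,dz)\le\nu(dz)$ on $\{z:x+z\in D\}$ for all $x\in D$, where $\nu$ is any L\'evy measure. Let $\nu_t(dz):=(t\wedge|z|^2)\nu(dz)$. There are $C_2,t_0>0$ and a Gaussian convolution semigroup $(\Gamma_t)$ such that for $t\le t_0$
$$
p_D(t,x,y)\le S(t,x)S(t,y)\sum_{n\ge0}C_2^{n+1}(\Gamma_t*\nu_t^{*n})(y-x)\le C_3\,S(t,x)S(t,y)\,t^{-d/2}.
$$
If $D$ is also bounded and connected, there is $\lambda\in\bR$ such that
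$$
p_D(t,x,y)\asymp e^{-\lambda t}S(1,x)S(1,y)\qquad\hbox{for }t\ge1 .
$$
\item{\rm (iii)} Let $j>0$ be non-increasing, with $j(r)\le cj(2r)$ and $\int(1\wedge|z|^2)j(|z|)dz<\infty$. Suppose that $N(x,dz)\asymp a\,j(|z|)dz$ on $\{z:x+z\in D\}$ for all $x\in D$, where $a\in(0,1]$. Then for $t\le T$, $p_D(t,x,y)$ is bounded above and below by constant multiples of
$$
S(t,x)S(t,y)\Big(t^{-d/2}e^{-\kappa\,d_D(x,y)^2/t}+a\,t\,j\big(\sqrt t+|x-y|\big)\Big),
$$
with different $\kappa$ in the two bounds and with constants independent of $a$.
\end{description}
\end{thm}

For $\Delta+a^\alpha\Delta^{\alpha/2}$ this recovers \cite[Theorem 1.3(i)--(ii)]{CKS11}. The next result shows that $\wt A$ cannot in general be replaced by $A$, even for L\'evy processes.

\begin{thm}\label{t:wedge}
Let $D=\{x\in\bR^2\setminus\{0\}:|\arg x|<\vartheta\}$ with $\pi/4<\vartheta<\pi/2$. Let $X$ be the sum of a planar Brownian motion with generator $\Delta$ and an independent pure jump L\'evy process on the first axis with L\'evy measure $\nu$. If $\int_{|z|<1}z^2\log(1/|z|)\,\nu(dz)<\infty$, then
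$$
\P_{(r,0)}(\tau>1)\asymp r^{\pi/(2\vartheta)},\qquad 0<r\le1 .
$$
If the integral is infinite, the ratio of the left side to the right side tends to infinity as $r\to0$.
\end{thm}

The proof of Theorem \ref{t:main} reads each path backwards from its endpoint and cuts it at the last jump longer than $r_D$. This gives an exact renewal identity. The main work is to show that the paths with no such jump have a density with two-sided bounds of the form $g_\kappa$. No Harnack inequality or boundary Harnack principle for $X$ is used.

Several ingredients are classical: Levi's parametrix method \cite{LSU}, the removal of long jumps going back to Meyer \cite{Me}, exponential weights as in \cite{Da}, and the chaining argument for Gaussian lower bounds. Bounds by series of convolutions appear for pure jump operators in $\bR^d$ in the work of Knopova and Kulik \cite{KK}. Parametrix methods for singular kernels of that type are developed in \cite{KKS}.

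Sections \ref{s:pre} and \ref{s:trunc} treat the reference diffusion and the process without long jumps. The lower and upper bounds are proved in Sections \ref{s:lb} and \ref{s:ub}. Theorems \ref{t:wide} and \ref{t:wedge} are proved in Section \ref{s:ex}.

Throughout, $T\ge1$ is fixed and time variables lie in $(0,T]$. The letters $c,C$ denote positive constants that may change from line to line, and $f_1\asymp f_2$ means $cf_2\le f_1\le Cf_2$. Densities are chosen jointly measurable. Inequalities for them hold for every $(t,x)$ and almost every $y$, and hence everywhere for suitable versions. Balls for $d_D$ are written $B_D(x,r)$.

\section{Estimates for the reference diffusion}\label{s:pre}

Let $\omega_k$ be the sum of $2^{-k}+4^{-k}n(2^{-k})$ and the $k$-th terms in (A3) and \eqref{e:ref}. Then $\sum_k\omega_k<\infty$. Fix $0<\theta<\beta\wedge\frac12$, with $\theta<2-2\gamma$ if $D$ is wide. Define
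$$
\omega(r):=\sum_{k\ge0}\omega_k\big((2^kr)\wedge(2^kr)^{-1}\big)^\theta,\qquad V(r):=\frac{\omega(r)}{r^2},\qquad v(s):=V(\sqrt s).
$$
The function $\omega$ is bounded and tends to $0$ at $0$. Also $r^\theta\omega(r)$ is non-decreasing and $r^{-\theta}\omega(r)$ is non-increasing. Hence $V$ is decreasing and $V(2r)\asymp V(r)$. Moreover $\int_0^Tv(s)ds<\infty$.

Summing over dyadic scales gives
\begin{gather}
\int\Big(1\wedge\frac{|z|}r\Big)^3N(x,dz)+\frac1r\Big(|b(x)|+\int_{r<|z|\le1}|z|\,N(x,dz)\Big)\le CV(r),\qquad r\le\sqrt T,\label{e:mom}\\
|A_r(x)-A_{r'}(x)|\le C\omega(r)\Big(\frac{r'}r\Big)^\theta,\qquad |A_r(x)-A_r(y)|\le C\omega(r)\Big(1+\frac{|x-y|}r\Big),\label{e:Ar}
\end{gather}
where $r\le r'\le1$ in \eqref{e:Ar}. The expression in parentheses in \eqref{e:ref} is at most $C\omega(\delta(x))$. By uniform ellipticity, $S(\delta(x)^2,x)\ge c$.

\begin{lemma}\label{l:S}
\begin{description}
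\item{\rm (i)} $S(t,x)\le CS(2t,x)$, and there is $K_0\ge1$ with $\int_{B_D(x,K_0\sqrt t)}S(t,y)^2dy\ge ct^{d/2}$.
\item{\rm (ii)} There is $\gamma>0$, equal to the exponent in \eqref{e:wide} if $D$ is wide, such that for $u\le t$ and $x,w\in D$
$$
S(u,x)S(t,w)\le C\Big(1+\frac{d_D(x,w)\wedge\sqrt t}{\sqrt u}\Big)^{2\gamma}S(u,w)S(t,x).
$$
\item{\rm (iii)} $\int_0^T\int_{\{\delta\le r\}}g(s,x,w)\,dw\,ds\le Cr^2$ for all $r>0$. For $r\le\sqrt u$ and $\xi\in\bR^d$,
$$
\int_{B(\xi,\sqrt u)\cap\{\delta\le r\}}S(u,w)^2dw\le Cu^{d/2}(r/\sqrt u)^{2+\beta}.
$$
\end{description}
\end{lemma}

\pf (i) By the upper bound in (D1), we can choose $K_0$ so that
\begin{equation}\label{e:half}
\int_{B_D(x,K_0\sqrt t)}g(t,x,y)\,dy\ge\tfrac12S(t,x).
\end{equation}
By Cauchy--Schwarz, $S(t,x)^2\le Ct^{d/2}g(2t,x,x)\le CS(2t,x)^2$. Inserting (D1) in \eqref{e:half} and applying Cauchy--Schwarz again gives the second claim.

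(ii) By (i), $S(u,x)\le C(t/u)^\gamma S(t,x)$ for some $\gamma$. This settles the case $d_D(x,w)\ge\sqrt t$.

Suppose that $d_D(x,w)\le\sqrt u$. By (D1) and (i), for a large fixed $M$,
$$
\frac{g(u,w,\cdot)}{S(u,w)}\le C\,\frac{g(Mu,x,\cdot)}{S(u,x)}.
$$
Integrating against $S(t-u,\cdot)$, with $S(0,\cdot)=1$, gives $S(t,w)/S(u,w)\le CS(t,x)/S(u,x)$. In the remaining case, apply this with $u'=d_D(x,w)^2$ in place of $u$. Then use $S(u',w)\le S(u,w)$ and $S(u,x)\le C(u'/u)^\gamma S(u',x)$.

(iii) By (D2) there is $M$ such that $S(Mr^2,w)\le\frac12$ whenever $\delta(w)\le r$ and $Mr^2\le T$. The first claim follows from the strong Markov property, and it is trivial if $Mr^2>T$.

Integrate the first claim over $x\in B(\xi,(K_0+1)\sqrt u)$ and keep only $s\le u$. By symmetry and \eqref{e:half},
$$
\frac u2\int_{B(\xi,\sqrt u)\cap\{\delta\le r\}}S(u,w)\,dw\le Cr^2u^{d/2}.
$$
Estimate the second factor $S(u,w)$ by (D2). \qed

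Put $\rho(s,x):=\delta(x)\wedge\sqrt s$. Lemma \ref{l:S}(ii) with $u=\rho(s,x)^2$ shows that
\begin{equation}\label{e:shift1}
S(s,x+z)\le CS(s,x)\qquad\hbox{if }|z|\le(\delta(x)/4)\wedge\sqrt s .
\end{equation}
If $|z|\le\sigma(x)$ and $x+z\in D$, then $d_D(x,x+z)\le C|z|$. We also have
\begin{equation}\label{e:shift2}
\int_{\delta(x)/4<|z|\le\sigma(x)\wedge\sqrt s}S(s,x+z)\,N(x,dz)\le CV(\delta(x))S(s,x).
\end{equation}
Indeed, the range of integration is empty unless $\sigma\equiv\sigma_0$. In that case Lemma \ref{l:S}(ii) gives $S(s,x+z)\le C(|z|/\delta(x))^{2\gamma}S(s,x)$, and the dyadic sum converges because $2\gamma+\theta<2$.

For $a\ge0$ let
$$
e_a(s,x,y):=S(s,x)S(s,y)\,s^{-d/2}e^{-a\,d_D(x,y)/\sqrt s}.
$$
It is understood to vanish when $d_D(x,y)=\infty$.

\begin{lemma}\label{l:e}
For $a>0$ and $u\le t$,
\begin{align*}
\int_De_a(u,x,w)S(t,w)\,dw&\le CS(t,x),\\
\int_De_a(u,x,w)V(\delta(w))S(t,w)\,dw&\le CV(\delta(x)\vee\sqrt u)\,S(t,x).
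\end{align*}
\end{lemma}

\pf By Lemma \ref{l:S}(ii),
$$
e_a(u,x,w)S(t,w)\le CS(t,x)\,u^{-d/2}e^{-a|x-w|/(2\sqrt u)}S(u,w)^2 .
$$
This gives the first inequality. Since $\theta<\beta$, summing Lemma \ref{l:S}(iii) over $r=2^{-i}\sqrt u$ gives
$$
\int_{B(\xi,\sqrt u)}S(u,w)^2V(\delta(w))\,dw\le Cu^{d/2}v(u).
$$
Covering $\bR^d$ by such balls proves the second inequality when $\delta(x)\le\sqrt u$.

Let $\delta(x)>\sqrt u$. On $B(x,\delta(x)/2)$ we have $V(\delta(w))\le CV(\delta(x))$. The complement of this ball contributes at most $Cv(u)e^{-c\delta(x)/\sqrt u}S(t,x)\le CV(\delta(x))S(t,x)$. \qed

The next lemma provides a weight that is reproduced under convolution, even when $N$ is singular. For $\kappa>0$, $\ell\in(0,1]$ and $K\ge1$ define
\begin{gather*}
W(s,x):=V(\delta(x))+v(s)+\ell^{-2},\qquad \Omega_\ell(s):=\int_0^s(v(u)+\ell^{-2})\,du,\\
\Pi(s,x,y):=e_1(s,x,y)\exp\Big(-\frac{d_D(x,y)}\ell+\frac{Ks}{\ell^2}\Big),\qquad F(s,x,y):=W(s,x)\Pi(s,x,y).
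\end{gather*}
For $u\le s$ let
$$
\bar E(s,u,x,w):=W(u,x)g_\kappa(u,x,w)+\int_{\rho(u,x)/4<|z|\le\sigma(x)\wedge\sqrt s\wedge\ell}g_\kappa(u,x+z,w)\,N(x,dz).
$$

\begin{lemma}\label{l:conv}
Given $\kappa,\eta>0$, there is $K$ such that for all $\ell\in(0,1]$ we have $g_\kappa\le C\Pi$, $\bar E(s,s,x,y)\le CF(s,x,y)$, and
\begin{align}
\int_0^s\int_Dg_\kappa(u,x,w)F(s-u,w,y)\,dw\,du&\le\big(\eta\wedge C\Omega_\ell(s)\big)\Pi(s,x,y),\label{e:c1}\\
\int_0^s\int_D\bar E(s,u,x,w)F(s-u,w,y)\,dw\,du&\le\eta\,F(s,x,y).\label{e:c2}
\end{align}
The constant $C$ does not depend on $\ell$ or $K$.
\end{lemma}

\pf Take $K\ge1/\kappa$. Completing squares gives
\begin{equation}\label{e:sq}
g_\kappa(u,x,w)\le Ce_2(u,x,w)\exp\Big(-\frac{d_D(x,w)}\ell+\frac{Ku}{2\ell^2}\Big).
\end{equation}
The jumps in $\bar E$ change the exponential factors of $\Pi$ by a bounded ratio. Those with $|z|\le\delta(x)/4$ satisfy $|z|>\sqrt u/4$, so their total $N$-mass is at most $Cv(u)$. The first two claims now follow from \eqref{e:shift1} and \eqref{e:shift2}.

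Let $I(u,x):=\int_Dg_\kappa(u,x,w)F(s-u,w,y)\,dw$. We claim that
\begin{equation}\label{e:I}
I(u,x)\le Ce^{-Ku/(2\ell^2)}\,\Pi(s,x,y)\times
\begin{cases}W(s,x)\wedge(v(u)+\ell^{-2}),&u\le s/2,\\ v(s-u)+\ell^{-2},&u>s/2.\end{cases}
\end{equation}
Use \eqref{e:sq} and the triangle inequality to extract the exponential factors of $\Pi(s,x,y)$. For $u\le s/2$, what remains is at most
$$
CS(s,y)s^{-d/2}\int_De_1(u,x,w)W(s-u,w)S(s-u,w)\,dw .
$$
For $u>s/2$ we have $(s-u)^{-1/2}-s^{-1/2}\ge\frac14(s-u)^{-1/2}$, so what remains is at most
$$
CS(s,x)s^{-d/2}\int_De_{1/4}(s-u,y,w)W(s-u,w)S(u,w)\,dw .
$$
Lemma \ref{l:e} gives \eqref{e:I} in both cases.

Put $\eta_K:=K^{-1}+\int_0^Te^{-Ku/2}v(u)\,du$, which tends to $0$ as $K\to\infty$. By \eqref{e:I},
\begin{equation}\label{e:I2}
\int_0^sI(u,x)\,du\le C(\eta_K\wedge\Omega_\ell(s))\Pi(s,x,y),\qquad\int_0^sv(u)I(u,x)\,du\le C\eta_KF(s,x,y).
\end{equation}
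This proves \eqref{e:c1}. Since $W(u,x)\le W(s,x)+v(u)$, it also bounds the contribution of the first term of $\bar E$ by $C\eta_KF$.

For the jumps with $|z|\le\delta(x)/4$, \eqref{e:shift1} shows that $I(u,x+z)$ is bounded by a constant times the right side of \eqref{e:I}. Their mass is at most $Cv(u)$, so they contribute at most $C\eta_KF$. For the remaining jumps, integrate first in $u$, apply the first inequality of \eqref{e:I2} at $x+z$, and then use \eqref{e:shift2}. They too contribute at most $C\eta_KF$. Now take $K$ large. \qed

\section{The process without long jumps}\label{s:trunc}

The kernel $g$ has the correct diffusion matrix on the scale $\delta$, but not on smaller scales. We first correct it near its pole.

\begin{lemma}\label{l:q}
There are $\kappa>0$ and a function $q(s,x,y)$, smooth in $x\in D$, zero for $x\notin D$ and locally Lipschitz in $s$, with the following properties. Here $\rho=\rho(s,x)$.
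\begin{description}
\item{\rm (i)} $|\nabla_x^iq|\le C\rho^{-i}g_\kappa$ for $0\le i\le3$.
\item{\rm (ii)} $|\partial_sq-A_\rho(x):\nabla_x^2q|\le CV(\rho)g_\kappa$.
\item{\rm (iii)} For $\varphi\in C_c(D)$, $q_s\varphi:=\int q(s,\cdot,y)\varphi(y)dy\to\varphi$ uniformly as $s\to0$.
\item{\rm (iv)} For each $M$ there are $c,t_0>0$ such that $q\ge c\,e_0$ when $s\le t_0$ and $d_D(x,y)\le M\sqrt s$.
\end{description}
\end{lemma}

\pf Let $Z$ and $\wt Z$ be the Gaussian densities in $x$ with mean $y$ and covariances $2\int_0^sA_{\sqrt u}(y)du$ and $2s\wt A(y)$. Let $\chi_0$ be a smooth cut-off equal to $1$ on $[0,\frac1{64}]$ and to $0$ on $[\frac1{16},\infty)$. Set
$$
\chi:=\chi_0\Big(\frac{s+|x-y|^2}{\delta(y)^2}\Big),\qquad q:=g+\chi\,(Z-\wt Z).
$$
In this proof $G$ stands for $s^{-d/2}e^{-c|x-y|^2/s}$, and $c$ and $\kappa$ may decrease finitely many times. On the support of $\chi$ we have $\rho=\sqrt s$, $\delta(x)\asymp\delta(y)$ and $G\le Cg_\kappa$. There we also have
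\begin{align}
|\nabla^i(Z-\wt Z)|&\le C\omega(\sqrt s)\,(\delta(y)/\sqrt s)^\theta s^{-i/2}G,\qquad 0\le i\le3,\label{e:Z1}\\
|\nabla^i(g-\wt Z)|&\le C(\sqrt s/\delta(y))^{1/2}s^{-i/2}G,\qquad\qquad 0\le i\le2.\label{e:Z2}
\end{align}
The bound \eqref{e:Z1} follows from \eqref{e:Ar} and \eqref{e:ref}.

For \eqref{e:Z2}, rescale so that $\delta(y)=1$. Extend $\wt A$ from $B(y,\frac12)$ to a uniformly elliptic matrix on $\bR^d$ with bounded $C^3$ norm. For the fundamental solution $g'$ of the extended operator, \eqref{e:Z2} is the classical bound for the remainder in Levi's method \cite[Chapter IV, \S\S11--13]{LSU}. The difference $g-g'$ solves the equation in $B(y,\frac12)$, with zero initial data and lateral data $O(e^{-c/s})$. By the maximum principle and interior estimates, it is $O(e^{-c/s})$ on $B(y,\frac14)$ together with two derivatives. This proves \eqref{e:Z2}.

(i) For $g$, apply interior Schauder estimates in $(s-\rho^2/2,s]\times B(x,\rho/4)$, together with (D1) and \eqref{e:shift1}. For $\chi Z$ and $\chi\wt Z$ the claim is immediate.

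(ii) Let $P:=\partial_s-A_\rho(x):\nabla^2$ and $B:=\wt A(x)-A_\rho(x)$. Then $|B|\le C\omega(\rho)(\delta(x)/\rho)^\theta$. By \eqref{e:Ar} and \eqref{e:ref}, the functions
$$
Pg-B:\nabla^2g,\qquad\chi PZ,\qquad\chi\,(P\wt Z-B:\nabla^2\wt Z)
$$
are all $O(V(\rho)g_\kappa)$. Hence
$$
Pq=\chi B:\nabla^2(g-\wt Z)+(1-\chi)B:\nabla^2g+[P,\chi](Z-\wt Z)+O(V(\rho)g_\kappa).
$$
The first term is controlled by \eqref{e:Z2}, since $\theta<\frac12$. Where $\chi\ne1$ we have $\delta(x)/\rho\le C(1+|x-y|/\sqrt s)$, and the Gaussian absorbs this factor. This controls the second term. Where a derivative of $\chi$ is non-zero we have $\delta(y)\asymp\sqrt s+|x-y|$, so \eqref{e:Z1} controls the third term.

(iii) By (A2), $A_r\to A$ uniformly, and so $A$ is continuous by (A3). Thus each of $g$, $\chi Z$ and $\chi\wt Z$ is an approximate identity on $C_c(D)$.

(iv) Suppose that $\delta(y)\ge M'\sqrt s$ with $M'$ large. Then $q=Z+(g-\wt Z)\ge cs^{-d/2}$ by \eqref{e:Z2}. Otherwise \eqref{e:Z1} gives $|q-g|\le C\omega(\sqrt s)e_0$, and the claim follows from (D1) for small $s$. \qed

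For $\eps,\ell\in(0,1]$ let
$$
R(s,x):=\ell\wedge\eps\big(\sigma(x)\wedge\sqrt s\big),\qquad
\zeta_t=\zeta_t^{\eps,\ell}:=\inf\{r\in(0,t):|X_r-X_{r-}|>R(t-r,X_{r-})\},
$$
with $\inf\emptyset=\infty$. The permitted jump length thus shrinks as the terminal time approaches. Let $\tau_m$ be the exit time from $D_m:=\{\delta>1/m\}$. By quasi-left continuity, $\tau_m\uparrow\tau$ almost surely.

\begin{prop}\label{p:trunc}
For each $\eps$ there are $K$ and $C$, independent of $\ell$, with the following properties. The measure $\P_x(X_t\in dy,\ t<\tau\wedge\zeta_t)$ has a density $\wt p^{\,\eps,\ell}(t,x,y)\le C\Pi(t,x,y)$, and for almost every $y$
\begin{equation}\label{e:U}
\E_x\int_0^{t\wedge\tau\wedge\zeta_t}F(t-r,X_r,y)\,dr\le C\big(1\wedge\Omega_\ell(t)\big)\Pi(t,x,y).
\end{equation}
For each $M$ there are $c,t_0>0$ such that $\wt p^{\,\eps,1}\ge c\,e_0$ when $t\le t_0$ and $d_D(x,y)\le M\sqrt t$.
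\end{prop}

\pf {\it Step 1: the error kernel.} Killing at jumps longer than $R$ corresponds to the operator
$$
\sL^Rf(x):=\sL f(x)-\int_{|z|>R}f(x+z)\,N(x,dz).
$$
For $u\le s$ put $E(s,u,x,w):=(\sL^{R(s,x)}-\partial_u)q(u,\cdot,w)(x)$. Let $\rho=\rho(u,x)$ and $r=R(s,x)\wedge(\rho/4)$. Then $r\ge c(\rho\wedge\ell)$, so $V(r)\le CW(u,x)$. Taylor's formula, Lemma \ref{l:q}(i) and \eqref{e:mom} give
$$
|\sL^rq-A_r(x):\nabla^2q|\le CV(r)g_\kappa .
$$
By \eqref{e:Ar}, $|A_r-A_\rho|\rho^{-2}\le CV(r)$. Finally,
$$
\sL^{R(s,x)}q-\sL^rq=\int_{\rho/4<|z|\le R(s,x)}q(u,x+z,w)\,N(x,dz).
$$
Together with Lemma \ref{l:q}(ii), these facts give $|E|\le C\bar E$.

For a function $\Phi(s,w)$ define
\begin{align*}
Q\Phi(s,x)&:=\int_0^s\int_Dq(u,x,w)\Phi(s-u,w)\,dw\,du,\\
\sE\Phi(s,x)&:=\int_0^s\int_DE(s,u,x,w)\Phi(s-u,w)\,dw\,du .
\end{align*}
By Lemma \ref{l:conv} we can fix $K$ so that $|\Phi|\le F(\cdot,\cdot,y)$ implies $|\sE\Phi|\le\frac12F(\cdot,\cdot,y)$. For such $\Phi$, the series ${\cal R}\Phi:=\sum_{n\ge0}Q\sE^n\Phi$ satisfies
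\begin{equation}\label{e:R}
|{\cal R}\Phi(s,x)|\le C(1\wedge\Omega_\ell(s))\,\Pi(s,x,y).
\end{equation}

{\it Step 2: identification.} Fix $t$, $x\in D_m$ and $0\le f\in C_c(D)$. A superscript $f$ denotes integration against $f(y)dy$. Put
$$
U_m\Phi:=\E_x\int_0^{t\wedge\tau_m\wedge\zeta_t}\Phi(t-r,X_r)\,dr,\qquad
B_m\Phi:=\E_x\big[\Phi(t-\tau_m,X_{\tau_m});\ \tau_m<t\wedge\zeta_t\big].
$$
For $\varphi\in C_c(D)$ and $r\le t$, Dynkin's formula and Lemma \ref{l:q}(iii) give
\begin{multline}\label{e:dyn}
\E_x[\varphi(X_r);\ r\le\tau_m,\ r<\zeta_t]+\E_x[q_{r-\tau_m}\varphi(X_{\tau_m});\ \tau_m<r\wedge\zeta_t]\\
=q_r\varphi(x)+\E_x\int_0^{r\wedge\tau_m\wedge\zeta_t}\int_DE(t-r',r-r',X_{r'},w)\varphi(w)\,dw\,dr'.
\end{multline}
To justify this, write $q_u\varphi$ as a $C_b^2$ function plus a bounded function vanishing on $D_{2m}$. The second part and the killing are handled by the L\'evy system. On $D_m$ we have $\int|E(s,u,\cdot,w)|dw\le C(m^2+\ell^{-2}+v(u))$, which is integrable in $u$. This allows us to integrate up to $r'=r$. It also shows that \eqref{e:dyn} is an identity between finite signed measures, so that it holds for bounded measurable $\varphi$.

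Let $|\Phi|\le CF^f$. Apply \eqref{e:dyn} to truncations of $\Phi(t-r,\cdot)$ and integrate over $r\in(0,t)$. Since $U_mF^f<\infty$, Lemma \ref{l:conv} justifies dominated convergence, and we get
$$
U_m\Phi+B_mQ\Phi=Q\Phi(t,x)+U_m\sE\Phi .
$$
Iterating, and using $|U_m\sE^n\Phi|\le C2^{-n}U_mF^f$, we obtain
\begin{equation}\label{e:UR}
U_m\Phi={\cal R}\Phi(t,x)-B_m{\cal R}\Phi .
\end{equation}
For large $m$ the set $D_m^c$ stays at a fixed positive distance from the support of $f$. By (D2), $\Pi^f(s,\cdot)\le C'm^{-\beta}s^{-\beta/2}e^{-c'/\sqrt s}$ on $D_m^c$, with $C',c'$ independent of $m$ and $s$. Hence $B_m\Pi^f\to0$, and the last term of \eqref{e:UR} tends to $0$. Taking $\Phi=F^f$ and using \eqref{e:R} proves \eqref{e:U}.

Now let $\Phi_y(s,x):=E(s,s,x,y)$, so that $|\Phi_y|\le CF(\cdot,\cdot,y)$. Take $r=t$ and $\varphi=f$ in \eqref{e:dyn}. Its last term is $U_m\Phi^f$. Apply \eqref{e:UR} and let $m\to\infty$. This shows that
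$$
\wt p^{\,\eps,\ell}(t,x,y)=q(t,x,y)+{\cal R}\Phi_y(t,x)
$$
is the required density. Its upper and lower bounds follow from \eqref{e:R} and Lemma \ref{l:q}, since $\Omega_1(t)\to0$ as $t\to0$. \qed

\section{Lower bound estimate}\label{s:lb}

On $\{t<\tau\}$, let ${\cal N}_t^\eps$ be the number of times $u\in(0,t)$ at which
$$
|X_u-X_{u-}|>\eps\,r_D(t-u,X_{u-},X_t).
$$
When $\eps=1$ we call these jumps {\it visible}. Note that this notion depends on the endpoint $X_t$. Let $G_t^\eps:=\{t<\tau,\ {\cal N}_t^\eps=0\}$. Since $G_t^\eps\subset\{t<\tau\wedge\zeta_t^{\eps,1}\}$, the measure $\P_x(X_t\in dy;\,G_t^\eps)$ has a density $\bar p^{\,\eps}\le\wt p^{\,\eps,1}$. Write $\bar p:=\bar p^{\,1}$.

\begin{lemma}\label{l:count}
For $t\le\frac14$,
$$
\E_x\big[{\cal N}_t^\eps;\ X_t\in dy,\ t<\tau\wedge\zeta^{\eps,1}_t\big]\le C\,\Omega_1(t)\,e_1(t,x,y)\,dy .
$$
Consequently, for each $\eps$ and $M$ there are $c,t_0>0$ such that $\bar p^{\,\eps}\ge c\,e_0$ when $t\le t_0$ and $d_D(x,y)\le M\sqrt t$.
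\end{lemma}

\pf By the L\'evy system and the strong Markov property at jump times, the left side has density $\E_x\int_0^{t\wedge\tau\wedge\zeta_t}\Psi(t-u,X_u,y)\,du$, where
$$
\Psi(s,w,y):=\int_{\eps s/d_D(w,y)<|z|\le\eps(\sigma(w)\wedge\sqrt s)}\wt p^{\,\eps,1}(s,w+z,y)\,N(w,dz).
$$
Since $\zeta_s^{\eps,1}=\zeta_s^{\eps,\sqrt s}$, Proposition \ref{p:trunc} with $\ell=\sqrt s$ gives $\wt p^{\,\eps,1}(s,\cdot,\cdot)\le Ce_2(s,\cdot,\cdot)$. By \eqref{e:mom}, \eqref{e:shift1} and \eqref{e:shift2},
$$
\Psi(s,w,y)\le C\Big(V(\delta(w))+v(s)\frac{d_D(w,y)^3}{s^{3/2}}\Big)e_2(s,w,y).
$$
For $s\le\frac14$ this is at most $CF(s,w,y)$ with $\ell=1$. So the first claim follows from \eqref{e:U}. It implies $\wt p^{\,\eps,1}-\bar p^{\,\eps}\le C\Omega_1(t)e_0$, and the second claim follows from Proposition \ref{p:trunc}. \qed

\begin{lemma}\label{l:low}
$\bar p\ge C^{-1}g_C$ on $(0,T]\times D\times D$.
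\end{lemma}

\pf Let $M=2K_0+2$ and $\eps=1/M$, and take $t_0$ from Lemma \ref{l:count}. Fix $\xi$ with $L:=d_D(x,\xi)<\infty$. Put $n=\lceil L^2/t+T/t_0\rceil$ and $h=t/n$. Then $h\le t_0$ and $L/n\le\sqrt h$. Choose $\xi_0=x,\xi_1,\dots,\xi_n=\xi$ with $d_D(\xi_{i-1},\xi_i)\le2\sqrt h$, and let $B_i=B_D(\xi_i,K_0\sqrt h)$.

Consider the event that, for each $1\le i\le n$, $X_{ih}\in B_i$ and the path on $[(i-1)h,ih]$ belongs to $G_h^\eps$. We claim that this event is contained in $G^1_t$, up to a null set. Take a jump from $w$ at a time $u\in((i-1)h,ih)$ with $i<n$. Since $d_D(X_{ih},X_t)\le(n-i)M\sqrt h$,
$$
\frac{t-u}{d_D(w,X_t)}\ge\frac{(ih-u)+(n-i)h}{d_D(w,X_{ih})+(n-i)M\sqrt h}\ge\frac{ih-u}{d_D(w,X_{ih})}\wedge\frac{\sqrt h}M .
$$
Thus $r_D(t-u,w,X_t)\ge\eps\,r_D(ih-u,w,X_{ih})$. This inequality is trivial for $i=n$, and the claim follows.

By the Markov property, Lemma \ref{l:count} and Lemma \ref{l:S}(i), for almost every $y\in B_n$,
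$$
\bar p(t,x,y)\ge c^n\,S(h,x)S(h,y)h^{-d/2}\prod_{i=1}^{n-1}h^{-d/2}\int_{B_i}S(h,w)^2dw\ge e^{-Cn}S(t,x)S(t,y)t^{-d/2}.
$$
For such $y$ we have $n\le2d_D(x,y)^2/t+C$. Countably many of the balls $B_n$, as $\xi$ varies, cover the component of $x$. Outside that component $g_C(t,x,\cdot)=0$. \qed

Define
$$
\bar k(s,w,y):=\int_{|z|>r_D(s,w,y)}\bar p(s,w+z,y)\,N(w,dz).
$$

\begin{prop}\label{p:ren}
The measure $\P_x(X_t\in dy,\ t<\tau)$ has a density $p_D$, and
\begin{equation}\label{e:ren}
p_D=\bar p+p_D\cv\bar k .
\end{equation}
\end{prop}

\pf We first show that, almost surely on $\{t<\tau\}$, there is either no visible jump or a last one. Consider the jumps longer than $\sigma(X_{u-})\wedge\sqrt{t-u}$. Their number before $t\wedge\tau_m$ has finite mean by (A2). So they are finite in number, and all of them are visible. Let $u_0$ be the time of the last one, or $0$ if there is none.

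By Lemma \ref{l:count} and the Markov property at rational times, some interval $(u_1,t)$ contains only finitely many visible jumps. During $[u_0,u_1]$ the path stays in a compact subset of the component of $X_t$. So $r_D$ is bounded below along it, and $(u_0,u_1]$ also contains only finitely many visible jumps.

A jump at time $u$ is the last visible one exactly when it is visible and the path after $u$ belongs to $G^1_{t-u}$. Sum over jump times, and use the strong Markov property and the L\'evy system. This gives
$$
\P_x(X_t\in dy,\ t<\tau)=\Big(\bar p(t,x,y)+\int_0^t\E_x\big[\bar k(t-u,X_u,y);\ u<\tau\big]du\Big)dy,
$$
which proves both claims. \qed

\noindent{\bf Proof of the lower bound in Theorem \ref{t:main}.} Iterating \eqref{e:ren} gives $p_D\ge\sum_n\bar p\cv\bar k^{\cv n}$. By Lemma \ref{l:low}, $\bar p\ge C^{-1}g_C$ and $\bar k\ge C^{-1}k_C$. Hence $p_D\ge H_C$. \qed

\section{Upper bound estimate}\label{s:ub}

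\begin{lemma}\label{l:up}
$\bar p\le Cg_{1/C}$ on $(0,T]\times D\times D$.
\end{lemma}

\pf Let $K$ be the constant of Proposition \ref{p:trunc} for $\eps=1$. We already know that $\bar p\le\wt p^{\,1,1}\le Ce_1$. So it suffices to consider $L\le d_D(x,y)<2L$, where $L=2^i\cdot4K\sqrt{Tt}$ for some $i\ge0$. Put $\ell=4Kt/L\le1$.

Consider a path in $G^1_t$ that ends at such a point $y$ and has a jump longer than $\ell$. The first such jump occurs at time $\zeta_t^{1,\ell}$. It is not visible, so it starts from a point $w$ with $d_D(w,y)<t/\ell\le L/2$. Therefore
$$
\bar p(t,x,y)\le\wt p^{\,1,\ell}(t,x,y)+\E_x\int_0^{t\wedge\tau\wedge\zeta_t^{1,\ell}}\Psi(t-u,X_u,y)\,du,
$$
where
$$
\Psi(s,w,y):=\1_{\{d_D(w,y)\le L/2\}}\int_{\ell<|z|\le\sigma(w)\wedge\sqrt s}\wt p^{\,1,1}(s,w+z,y)\,N(w,dz).
$$
By \eqref{e:shift1}, \eqref{e:shift2} and $n(\ell)\le C\ell^{-2}$, we have $\Psi\le Ce^{L/(2\ell)}F$, where $F$ is formed with this $\ell$. Proposition \ref{p:trunc} now gives
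$$
\bar p(t,x,y)\le Ce_1(t,x,y)\exp\Big(-\frac L{2\ell}+\frac{Kt}{\ell^2}\Big)=Ce_1(t,x,y)\exp\Big(-\frac{L^2}{16Kt}\Big).
$$
\qed

We record a bound for $k_\kappa$. Suppose that $r_D(s,w,y)<|z|\le\sigma(w)\wedge\sqrt s$ and $w+z\in D$. Then
$$
1<\frac{|z|\,d_D(w,y)}s\le C\frac{|z|}{\sqrt s}\Big(1+\frac{d_D(w+z,y)}{\sqrt s}\Big).
$$
It follows that
\begin{equation}\label{e:kb}
k_\kappa(s,w,y)\le C\int\Big(1\wedge\frac{|z|}{\sigma(w)\wedge\sqrt s}\Big)^4g_{\kappa/2}(s,w+z,y)\,N(w,dz).
\end{equation}
By \eqref{e:mom},
\begin{equation}\label{e:km}
\int_Dk_\kappa(s,w,y)\,dy\le C\big(V(\sigma(w))+v(s)\big).
\end{equation}

\medskip
\noindent{\bf End of the proof of Theorem \ref{t:main}.} Let $p_m$ be the density of $X$ killed at $\tau_m$. The proof of Proposition \ref{p:ren} gives $p_m\le\bar p+p_m\cv\bar k$, and $p_m(t,x,\cdot)$ vanishes outside $D_m$. By Lemma \ref{l:up} and \eqref{e:km}, for $w\in D_m$ we have $\int\bar k(s,w,y)dy\le\psi_m(s)$, where $\psi_m$ is integrable on $(0,T)$. After $n$ iterations within $D_m$, the remainder has total mass at most
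$$
\int_0^T\psi_m^{*n}(s)\,ds\le e^{\lambda T}\Big(\int_0^Te^{-\lambda s}\psi_m(s)\,ds\Big)^n .
$$
This tends to $0$ if $\lambda$ is large. Hence $p_m\le\sum_n\bar p\cv\bar k^{\cv n}$. Letting $m\to\infty$ and using Lemma \ref{l:up} gives $p_D\le H_{1/C}$.

It remains to prove that $H_\kappa$ is integrable. For $\sigma\equiv\sigma_0$ this follows from \eqref{e:km} by the computation just made. So let $\sigma=\delta/4$. By (D1), $g_{\kappa/4}(s,\cdot,\cdot)\le Cg(Ms,\cdot,\cdot)$ for some $M$. Lemma \ref{l:S}(iii) then gives
\begin{equation}\label{e:kato}
\sup_x\int_0^Te^{-\lambda s}\int_Dg_{\kappa/4}(s,x,y)V(\delta(y))\,dy\,ds\le C\sum_{i\ge0}V(2^{-i})\big(4^{-i}\wedge\lambda^{-1}\big).
\end{equation}
The right side tends to $0$ as $\lambda\to\infty$. We claim that, uniformly in $w$,
\begin{equation}\label{e:kV}
\int_0^Te^{-\lambda s}\int_Dk_\kappa(s,w,y)V(\delta(y))\,dy\,ds\le o(1)\,V(\delta(w))\qquad\hbox{as }\lambda\to\infty .
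\end{equation}
The weight in \eqref{e:kb} is at most $(1\wedge|z|/\sigma(w))^4+(1\wedge|z|/\sqrt s)^4\1_{\{|z|\le\sigma(w)\}}$. The first summand has $N$-integral at most $CV(\delta(w))$, so \eqref{e:kato} handles it.

For the second summand, the points $y$ with $\delta(y)\ge\delta(w)/2$ contribute at most $CV(\delta(w))\int_0^Te^{-\lambda s}v(s)ds$. For the other points $y$ we have $|w+z-y|\ge\sigma(w)$, and so
$$
(|z|/\sqrt s)^4g_{\kappa/2}(s,w+z,y)\le C(|z|/\sigma(w))^4g_{\kappa/4}(s,w+z,y).
$$
This is handled like the first summand, and \eqref{e:kV} follows.

Since $V(\delta)\ge c$, \eqref{e:kato} and \eqref{e:kV} with large $\lambda$ bound the integrals of the terms of $H_\kappa$ by a convergent geometric series. \qed

\section{Explicit and large time estimates}\label{s:ex}

\begin{lemma}\label{l:c11}
If $D$ is a $C^{1,1}$ open set satisfying {\rm (D1)--(D2)}, then $S(t,x)\asymp1\wedge(\delta(x)/\sqrt t)$. In particular, $D$ is wide with $\gamma=\frac12$.
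\end{lemma}

\pf In a layer $\{0<\delta<r_0\}$ the function $\delta$ has bounded second derivatives and $|\nabla\delta|=1$. Let
$$
\psi_\pm(r):=\int_0^r\exp\Big(\pm M\int_0^u\frac{\omega(u')}{u'}du'\Big)du\asymp r .
$$
In the layer,
$$
{\rm div}(\wt A\nabla\psi_\pm(\delta))=\psi''_\pm(\delta)\,\wt A\nabla\delta\cdot\nabla\delta+\psi'_\pm(\delta)\,O(\omega(\delta)/\delta),
$$
which has sign $\pm$ when $M$ is large. By optional stopping, for $\delta(x)<r\le r_0$, the probability that $Y$ reaches $\{\delta=r\}$ is comparable to $\delta(x)/r$.

Take $r=c_1\sqrt t$ with $c_1$ small. Since $S(t,\cdot)\ge c$ on $\{\delta\ge r\}$, the lower bound follows. By (D2), the lower bound on the integral in Lemma \ref{l:S}(i) persists after the set $\{\delta\le r\}$ is removed. So (D1) gives $S(t,x)\le C\,\P_x(\delta(Y_t)>r)\le C\delta(x)/r$. \qed

\noindent{\bf Proof of Theorem \ref{t:wide}.} We use Theorem \ref{t:main} with $\sigma\equiv\sigma_0$. Let $\kappa=1/C_1$ and $h_n:=g_\kappa\cv k_\kappa^{\cv n}$.

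(i) The lower bound follows from the term $n=0$ and Lemma \ref{l:S}(i). By \eqref{e:km},
$$
\int_Dh_n(t,x,y)\,dy\le C^{n+1}\big(S(\cdot,x)*v^{*n}\big)(t),
$$
where the convolutions are in time. By \eqref{e:wide}, $\int_0^tS(u,x)du\le CtS(t,x)$. Splitting at $s=t/2$, we get
$$
\int_0^te^{-\lambda s}v(s)S(t-s,x)\,ds\le CS(t,x)\Big(\int_0^Te^{-\lambda s}v(s)\,ds+e^{-\lambda t/2}\omega(\sqrt t)\Big).
$$
The factor in parentheses tends to $0$ as $\lambda\to\infty$, uniformly in $t$. Induction on $n$ therefore gives $\int_DH_\kappa(t,x,y)dy\le Ce^{\lambda T}S(t,x)$ for a large fixed $\lambda$.

\medskip
(ii) Let $\Gamma_t$ be the probability density proportional to $e^{-\kappa|x|^2/(4t)}$. We prove by induction that
\begin{equation}\label{e:hn}
h_n(t,x,y)\le C^{n+1}S(t,x)S(t,y)\,(\Gamma_t*\nu_t^{*n})(y-x).
\end{equation}
The case $n=0$ is clear. In $h_{n+1}=h_n\cv k_\kappa$, insert \eqref{e:hn} and \eqref{e:kb}, and use $S(s,w+z)\le1$. Since $D$ is wide,
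$$
d_D(w,y)\wedge\sqrt t\le C\big(|z|\wedge\sqrt t+|w+z-y|\big).
$$
By Lemma \ref{l:S}(ii) for $s\le t/2$, and by \eqref{e:wide} for $s>t/2$,
$$
S(t-s,x)S(t-s,w)S(s,y)\le CS(t,x)S(t,y)\,\Theta(s,z)\Big(1+\frac{|w+z-y|}{\sqrt s}\Big)^{2\gamma}.
$$
Here $\Theta=(1+(|z|\wedge\sqrt t)/\sqrt s)^{2\gamma}$ for $s\le t/2$, and $\Theta=(t/(t-s))^\gamma$ for $s>t/2$. The last factor is absorbed by passing from the Gaussian in \eqref{e:kb} to $\Gamma_s$. Now use $\Gamma_{t-s}*\Gamma_s=\Gamma_t$, $\nu_{t-s}\le\nu_t$ and
$$
\int_0^t\Big(1\wedge\frac{|z|}{\sqrt s}\Big)^4\Theta(s,z)\,ds\le C(t\wedge|z|^2),
$$
which holds because $\gamma<1$. This proves \eqref{e:hn}. Since $\nu_t(\bR^d)\to0$ as $t\to0$, the first assertion follows for some $t_0\le\frac12$.

Let $D$ be bounded and connected. Then $d_D$ is bounded, by \eqref{e:wide}. With $\phi:=S(1,\cdot)$ we therefore have $p_D(t_0,x,y)\asymp\phi(x)\phi(y)$. Let $P_t$ be the killed semigroup, and put $f(t):=\int_D\phi\,P_{t-t_0}\phi\,dx$ for $t\ge t_0$. The semigroup property gives, for $s,t\ge t_0$,
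$$
p_D(t+t_0,x,y)\asymp\phi(x)\phi(y)f(t),\qquad C^{-1}f(t)f(s)\le f(t+s)\le Cf(t)f(s).
$$
The function $f$ is bounded, and it is locally bounded below by Theorem \ref{t:main}. Apply Fekete's lemma to $\log(Cf)$ and to $-\log(f/C)$. It shows that $-\lambda:=\lim t^{-1}\log f(t)$ exists and that $C^{-1}e^{-\lambda t}\le f(t)\le Ce^{-\lambda t}$.

\medskip
(iii) Take $\nu(dz)=Ca\,j(|z|)dz$ in (ii). Put $m_t:=\nu_t(\bR^d)$ and $J_t(x):=a\,t\,j(\sqrt t+|x|)$. Then $\int J_t\le Cm_t$. We claim that
\begin{equation}\label{e:J}
\Gamma_t*\nu_t\le C(m_t\Gamma_t+J_t),\qquad J_t*\nu_t\le Cm_tJ_t .
\end{equation}
If $|z|\le t/(\sqrt t+|x|)$, then $\Gamma_t(x-z)\le C\Gamma_t(x)$. For all other $z$ we have $(\sqrt t+|x|)/|z|\le(2+|x-z|/\sqrt t)^2$. By doubling, the density of $\nu_t$ at such $z$ is at most $CJ_t(x)$ times a fixed power of $2+|x-z|/\sqrt t$. This proves the first inequality. For the second, note that $J_t(x-z)\le CJ_t(x)$ if $|z|\le(\sqrt t+|x|)/2$. For all other $z$, the density of $\nu_t$ is at most $CJ_t(x)$.

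By \eqref{e:hn} and \eqref{e:J}, for small $t$,
$$
p_D(t,x,y)\le Cg_\kappa(t,x,y)+CS(t,x)S(t,y)\,(m_t\Gamma_t+J_t)(y-x).
$$
If $|x-y|\le\sigma_0$, then $d_D(x,y)\asymp|x-y|$, and the term with $\Gamma_t$ has the required Gaussian form. If $|x-y|>\sigma_0$, then $m_t\Gamma_t\le Ca\Gamma_t\le CJ_t$ at $y-x$, by doubling. This is the upper bound for small $t$. For times bounded away from $0$, the convolution of two such bounds is again of this form, with a smaller $\kappa$. So the semigroup property extends the bound to $t\le T$.

For the lower bound, the Gaussian term is the term $n=0$ of $H_{C_1}$. It dominates the jump term when $d_D(x,y)\le M\sqrt t$, since $t\,j(\sqrt t)\le Ct^{-d/2}$. Now let $d_D(x,y)>M\sqrt t$. In the term $n=1$, restrict the integration to
$$
s\in[t/3,2t/3],\qquad w\in B_D(x,K_0\sqrt t),\qquad w+z\in B_D(y,K_0\sqrt t).
$$
If $M$ is large, \eqref{e:wide} forces $|z|>\sigma_0\wedge\sqrt t\ge r_D(s,w,y)$ on this set. Also $j(|z|)\ge cj(\sqrt t+|x-y|)$ there. By Lemma \ref{l:S}(i), the term is at least $cS(t,x)S(t,y)J_t(y-x)$. \qed

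\noindent{\bf Proof of Theorem \ref{t:wedge}.} Here $A_r={\rm diag}(1+m(r),1)$ with $m(r)=\frac12\int_{|z|\le r}z^2\nu(dz)$. The integral in the theorem is finite exactly when $\int_0^1m(r)dr/r<\infty$. For $\mu\ge0$ let
$$
p(\mu):=\frac\pi{2\arctan(\sqrt{1+\mu}\,\tan\vartheta)} .
$$
Then $p(0)=\pi/(2\vartheta)\in(1,2)$ and $p'<0$. By a linear change of variables, the equation $(1+\mu)\partial_1^2h+\partial_2^2h=0$ has a positive solution $h_\mu=|x|^{p(\mu)}f_\mu(\arg x)$ in $D$ that vanishes on $\partial D$. We normalize $f_\mu(0)=1$. The function $f_\mu$ is smooth in both variables and vanishes to first order at $\pm\vartheta$.

Suppose that the integral is finite. Then $\wt A=I$ is a reference matrix, and $S(t,x)\asymp h_0(x)/h_0(x+(\sqrt t,0))$ by \cite{GS}. So $D$ is wide with $\gamma=p(0)/2$, and Theorem \ref{t:wide}(i) gives the claim.

Suppose that the integral is infinite, and fix any reference matrix. Mollify $m$ in the variable $\log r$ to get $\wt m\ge0$ with $|\wt m-m|+r|\wt m'|+r^2|\wt m''|\le C\omega(r)$ for $r\le2$. For $r=|x|\le2$ put
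$$
h(x):=\Xi(r)f_{\wt m(r)}(\arg x),\qquad\Xi(r):=\exp\Big(-\int_r^1p(\wt m(u))\frac{du}u\Big).
$$
Then $h\asymp\Xi(r)\delta/r$. Fix $x$ and let $\mu=\wt m(r)$. At $x$, the derivatives of order $i\le2$ of $h$ and of the constant multiple $\Xi(r)r^{-p(\mu)}h_\mu$ differ by $O(\omega(r)r^{-i}\Xi(r))$. Moreover,
$$
|\wt A(x)-{\rm diag}(1+\mu,1)|\le C\omega(\delta)(r/\delta)^\theta,\qquad|\nabla\wt A(x)|\le C\omega(\delta)/\delta .
$$
Therefore
\begin{equation}\label{e:h}
|{\rm div}(\wt A\nabla h)|\le C\,\frac{\omega(\delta)\,\Xi(r)}{\delta\,r}\le CV(\delta)\,h .
\end{equation}
On $1\le|x|\le2$, use a cut-off to join $h$ to the function $\tanh l_1\tanh l_2$, where $l_1,l_2$ are the distances to the two boundary lines. The resulting function, still called $h$, is bounded. For $|x|\ge1$ it is comparable to $\delta$ and has bounded first and second derivatives. So $|{\rm div}(\wt A\nabla h)|\le CV(\delta)h$ on all of $D$.

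It follows that $h(Y_t)\exp(C\int_0^tV(\delta(Y_s))ds)$ is a local submartingale. By \eqref{e:kato} and Khas'minskii's lemma, it is dominated on $[0,1]$ by an integrable random variable. Expand the exponential and apply Lemma \ref{l:conv} with $\ell=1$ and small $\eta$. Writing $(Vg)(s,x,y):=V(\delta(x))g(s,x,y)$, we obtain
$$
h(x)\le\|h\|_\infty\sum_{n\ge0}C^n\int_D\big(g\cv(Vg)^{\cv n}\big)(1,x,y)\,dy\le C\int_D\Pi(1,x,y)\,dy\le CS(1,x).
$$
The term $n=0$ in Theorem \ref{t:main} gives $\P_x(\tau>1)\ge cS(1,x)$. Since $p(\mu)\le p(0)-c\mu$ for bounded $\mu$,
$$
\P_{(r,0)}(\tau>1)\ge c\,\Xi(r)\ge c\,r^{p(0)}\exp\Big(c\int_r^1\wt m(u)\frac{du}u\Big).
$$
The last factor tends to infinity as $r\to0$. \qed

\end{document}
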